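\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\title{Geometrothermodynamics of two-dimensional black holes with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two-dimensional dilaton gravity with arbitrary analytic potentials, we determine how the curvature $R$ of geometrothermodynamics behaves where the heat capacity $C$ diverges. The limit of $(T-T_D)R$ is obtained in closed form in terms of the transition temperature $T_D$. At a simple pole of $C$, the curvature grows like $C^2$, grows like $C$, or remains analytic. We give necessary and sufficient conditions for each behavior and show that all three occur. In Maxwell-dilaton gravity with the usual sign of the coupling, we find all the theories in which a transition at nonzero charge leaves $R$ finite. For either sign, we find all the theories with constant $R$. They form four families with $R=0$, and their spacetimes are generically curved.
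\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Geometrothermodynamics (GTD) \cite{quev07} assigns to a system with $n$ degrees of freedom a phase space whose coordinates are a potential $\Phi$, the extensive variables $E^a$, and their conjugates $I^a$. This space carries the contact form $\Theta=d\Phi-\sum_a I^adE^a$ and, in applications to black holes, the metric
\be
G=\Theta^2+\Big(\sum_a\beta_aE^aI^a\Big)\,\eta_{cd}\,dE^cdI^d\ ,\qquad \eta_{cd}={\rm diag}(-1,1,\dots,1)\ ,
\ee
which is preserved by total Legendre transformations. A fundamental equation $\Phi=\Phi(E^a)$, together with $I^a=\partial\Phi/\partial E^a$, defines the equilibrium space. There $\Theta$ vanishes and $G$ induces
\be
\label{gdown}
g=\Big(\sum_c\beta_cE^c\frac{\partial\Phi}{\partial E^c}\Big)\sum_{a,b}\eta_{aa}\frac{\partial^2\Phi}{\partial E^a\partial E^b}\,dE^adE^b\ .
\ee
Originally all the weights $\beta_a$ were equal to one. In the current formulation, where (\ref{gdown}) is called $g^{II}$, they are the scaling weights of the fundamental equation \cite{qqs19,quev26}. We allow arbitrary positive weights. The curvature of $g$ is meant to measure thermodynamic interaction, and its singularities are meant to locate the divergences of the heat capacity, that is, the phase transitions in the sense of Davies \cite{davies}.

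Quevedo and S\'anchez \cite{qs09} tested these two statements on the power-law family of two-dimensional black holes of Ref.~\cite{twobh} and on three further models. They concluded that the curvature is singular at the transitions and vanishes only for a flat spacetime. The relation between singularities and transitions has since been discussed for general fundamental equations \cite{mm14,mm19,quev23,quev26}. For $g^{II}$ the singularities are read off from the denominator of the curvature, its numerator being in general nonzero \cite{quev23}. The rate of divergence was computed for the Bardeen black hole in \cite{bardeen}, with the result $R\propto C^2\propto|T-T_D|^{-1}$, and its universality was left there as an open question. Related analyses exist for Hessian metrics near Davies curves \cite{bn12} and for constant curvature of a different GTD metric \cite{gln13}.

The purpose of this work is to replace both statements of \cite{qs09} by exact criteria for arbitrary potentials. We compute the amplitude of the singularity for any fundamental equation, Eq.~(\ref{law}), and determine when the singularity is weakened or absent. This also answers the question of \cite{bardeen} for the metric (\ref{gdown}). For Maxwell-dilaton gravity, whose fundamental equation contains two free functions, we then classify the transitions that the curvature misses, Eq.~(\ref{ode}), and the flat equilibrium spaces, Eqs.~(\ref{f1})--(\ref{f4}).

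\section{Dilatonic black holes with arbitrary potentials}
\label{sec:dil}

We use the conventions of \cite{qs09} for generalized dilaton gravity \cite{gkv02}. The action is
\be
I=\frac{1}{8\pi^2}\int d^2x\sqrt{-h}\left[XR_h+U(X)(\nabla X)^2-\lambda V(X,q)\right]\ ,
\ee
where $R_h$ is the curvature of the spacetime metric, $X$ is the dilaton, and $q$ is a charge. The solution of mass ${\cal M}$ is
\be
\label{lele}
ds^2=e^{Q}\left[({\cal M}+\lambda\omega)\,dt^2+2\,dt\,dX\right]\ ,\qquad Q'=-U\ ,\qquad \partial_X\omega=e^QV\ .
\ee
The entropy $S>0$ is the value of $X$ on the horizon \cite{gkl95}, so that the fundamental equation is $M(S,q)=-\lambda\omega(S,q)$. Since $V$ is free, every function $M(S,q)$ arises in this way, for any $U$. We assume that $M$ is real analytic.

Let subscripts $S$ and $q$ denote partial derivatives, and normalize the weights to $\beta_S=1$ and $\beta_q=\gamma>0$. The case treated in \cite{qs09} is $\gamma=1$. Then
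\be
\label{met}
g=\Lambda\left(-P\,dS^2+H\,dq^2\right)\ ,\qquad \Lambda=SM_S+\gamma qM_q\ ,\quad P=M_{SS}\ ,\quad H=M_{qq}\ ,
\ee
and we suppose that none of $\Lambda$, $P$, $H$ vanishes identically. The temperature is $T=M_S$ and the heat capacity is $C=T/P$.

For any metric of the form $g_{SS}\,dS^2+\hat g_{ik}\,dq^idq^k$, the Gauss-Codazzi decomposition of the scalar curvature reads
\be
\label{gc}
R=\hat R-\frac{2\hat\nabla^2|g_{SS}|^{1/2}}{|g_{SS}|^{1/2}}
-\frac{1}{g_{SS}}\left[\partial_S{\rm tr}K-\frac{\partial_Sg_{SS}}{2g_{SS}}\,{\rm tr}K+\frac{({\rm tr}K)^2+{\rm tr}K^2}{4}\right]\ ,
\ee
where $K=\hat g^{-1}\partial_S\hat g$. Put $\ell=\ln|\Lambda|$, $p=\ln|P|$, $\zeta=\ln|H|$, and $\Gamma=(\ell+\zeta)_S$. For the metric (\ref{met}) we obtain
\be
\label{curv}
\Lambda R=\frac1P\left[\Gamma_S+\frac12\Gamma(\zeta-p)_S\right]-\frac1H\left[(\ell+p)_{qq}+\frac12(\ell+p)_q(p-\zeta)_q\right]\ .
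\ee

\subsection{Curvature near a phase transition}

By a Davies point we mean a state with $P=0$ and $T\Lambda H\neq0$. We call it a curvature singularity if $R$ is unbounded in each of its neighborhoods, and {\it hidden} otherwise. The zeros of $\Lambda$ and $H$ are separate degeneracies of $g$ \cite{mm19,quev26} and will not be studied.

Consider a curve $S=S_D(q)$ of Davies points of order $j\geq1$. This means that $P=y^j\tilde P$, with $y=S-S_D(q)$ and $\tilde P$ analytic and nonzero. Let $T_D(q)$ be the temperature on the curve, let a dot denote $d/dq$ along it, and put $\sigma=\dot S_D$. Differentiating $P=0$ once and $M_S=T_D$ twice along the curve, we find there
\be
\label{ids}
P_q=-\sigma P_S\ ,\qquad M_{Sq}=\dot T_D\ ,\qquad H_S=\ddot T_D+\sigma^2P_S\ .
\ee
Moreover, $\Lambda_S=T+SP+\gamma qM_{Sq}$ reduces on the curve to $\tau\equiv T_D+\gamma q\dot T_D$. Hence
\be
\label{Z}
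\Gamma-\frac{\sigma^2P_S}{H}=\frac{\ddot T_D}{H}+\frac{\tau}{\Lambda}\equiv Z\ .
\ee
Near the curve, $p_S=j/y+O(1)$, $p_q=-j\sigma/y+O(1)$, and $p_{qq}=-j\sigma^2/y^2+O(1/y)$. Equation (\ref{curv}) and an integration of $T_S=P$ then give
\be
\label{lead}
\Lambda R=-\frac{j\,\Gamma}{2yP}+\frac{j(2-j)\sigma^2}{2Hy^2}+O(y^{-j})\ ,\qquad T-T_D=\frac{yP}{j+1}\,[1+O(y)]\ .
\ee
Notice that $(2-j)P/y$ tends to $P_S$ for every $j$, both being zero on the curve if $j\geq2$. When the two expansions are multiplied, the combination (\ref{Z}) appears and $P_S$ drops out. Therefore, {\it for every fundamental equation and every Davies curve of order $j$,}
\be
\label{law}
\lim_{S\to S_D}(T-T_D)\,R=-\frac{j}{2(j+1)}\frac{Z}{\Lambda}
=-\frac{j}{2(j+1)\Lambda}\left[\frac{\ddot T_D}{M_{qq}}+\frac{T_D+\gamma q\dot T_D}{\Lambda}\right]\ .
\ee
Wherever $Z\neq0$, the curvature diverges as $|T-T_D|^{-1}$ whatever the order, whereas $|C|\sim|T-T_D|^{-j/(j+1)}$.

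The same argument applies to $n-1$ charges $q^i$ with weights $\gamma_i$, provided that $H_{ik}=\partial_i\partial_kM$ is invertible. Then $g_{SS}=-\Lambda P$ and $\hat g_{ik}=\Lambda H_{ik}$. Equation (\ref{gc}) yields (\ref{lead}) with $\Gamma$ replaced by ${\rm tr}K=(n-1)\Lambda_S/\Lambda+H^{ik}\partial_SH_{ik}$, and $\sigma^2/H$ by $H^{ik}\sigma_i\sigma_k$, where $\sigma_i=\partial_iS_D$. The last identity in (\ref{ids}) becomes $\partial_SH_{ik}=\partial_i\partial_kT_D+\sigma_i\sigma_kP_S$. Thus the first equality in (\ref{law}) holds with
\be
Z=H^{ik}\partial_i\partial_kT_D+\frac{n-1}{\Lambda}\Big(T_D+\sum_i\gamma_iq^i\partial_iT_D\Big)\ .
\ee

We return to one charge. Suppose that $M$ is quasi-homogeneous, $M(\alpha S,\alpha^\gamma q)=\alpha^\Delta M(S,q)$. Then $\Lambda=\Delta\, M$, and the Davies curves with $q\neq0$ are orbits of the scaling. Consequently, $T_D\propto|q|^\nu$ with $\nu=(\Delta-1)/\gamma$, and
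\be
\label{qh}
Z=T_D\left[\frac{\nu(\nu-1)}{q^2M_{qq}}+\frac1M\right]\ .
\ee
It follows that {\it if $0<\Delta\leq1$ or $\Delta\geq1+\gamma$, every Davies point with $q\neq0$, $M>0$, and $M_{qq}>0$ is a curvature singularity, with $|R|\sim|T-T_D|^{-1}$.} This covers the Kerr and Bardeen black holes and the Reissner-Nordstr\"om black holes in any dimension $\geq4$. For the Bardeen equation $M=(S+q^2)^{3/2}/(2S)$ we have $\gamma=\Delta=1/2$ and $S_D=2(1+\sqrt3)q^2$. The limit (\ref{law}) is then $-\frac{16}{3}(3\sqrt3-5)\,T_D/q^2$, in agreement with the expansions in Sec.~VI of \cite{bardeen}.

Along a connected Davies curve, $Z$ either has isolated zeros or vanishes identically. In the first case every point of the curve is a curvature singularity. We now settle the second case for $j=1$. Collecting powers of $P$ in (\ref{curv}), we have $\Lambda R={\cal A}/P^2+{\cal B}/P$ up to an analytic function, where
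\be
\label{AB}
2{\cal A}=\frac{P_q^2}{H}-\Gamma P_S\ ,\qquad 2{\cal B}=2\Gamma_S+\Gamma\zeta_S-\frac{2P_{qq}+(\ell-\zeta)_qP_q}{H}\ .
\ee
On the curve, $2{\cal A}=-P_SZ$. If $Z\equiv0$, the function $\Lambda PR$ is therefore analytic, and its value on the curve is ${\cal A}_S/P_S+{\cal B}$. Using $P_q=-\sigma P_S$ and $\Gamma=\sigma^2P_S/H$, we find
\be
\frac{2{\cal A}_S}{P_S}=-\Gamma_S-\Gamma\zeta_S-\frac{2\sigma P_{Sq}+\sigma^2P_{SS}}{H}\ .
\ee
Two derivatives of $P=0$ along the curve give $P_{qq}+2\sigma P_{Sq}+\sigma^2P_{SS}=-\dot\sigma P_S$. Furthermore, $H_{SS}=P_{qq}$ implies $\Gamma_S-P_{qq}/H=\Lambda_{SS}/\Lambda-\ell_S^2-\zeta_S^2$. Thus, on the curve,
\be
2\Lambda PR=\frac{\Lambda_{SS}}{\Lambda}-\ell_S^2-\zeta_S^2+\frac{P_S}{H}\left[\dot\sigma+\sigma(\ell-\zeta)_q\right]\ .
\ee
We substitute $(\ell-\zeta)_q=\dot\ell-\dot\zeta-\sigma(\ell_S-\zeta_S)$. Since $\sigma^2P_S/H=\ell_S+\zeta_S$, the last piece contributes $\zeta_S^2-\ell_S^2$. Finally, $\Lambda_{SS}=(S_D-\gamma q\sigma)P_S$ and $\ell_S=\tau/\Lambda$, so that
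\be
\label{Y}
\lim_{S\to S_D}PR=\frac{Y}{2\Lambda^3}\ ,\qquad
Y\equiv\Lambda P_S\left[S_D-\gamma q\sigma+\frac{d}{dq}\left(\frac{\Lambda\sigma}{H}\right)\right]-2\tau^2\ .
\ee
If $Y\equiv0$ as well, the analytic function $PR$ is divisible by $P$. We have proved that {\it on a connected Davies curve of order one exactly one of the following holds:
\begin{itemize}
\item[(i)] $Z\not\equiv0$, and $|R|\sim C^2\sim|T-T_D|^{-1}$ except at isolated points;
\item[(ii)] $Z\equiv0$, $Y\not\equiv0$, and $|R|\sim|C|\sim|T-T_D|^{-1/2}$ except at isolated points;
\item[(iii)] $Z\equiv Y\equiv0$, and $R$ extends analytically across the curve, which is hidden.
\end{itemize}}
The metric changes signature on such a curve. That two conditions govern the regularity of the curvature at a change of signature is known from general relativity \cite{kk94,hay93}. Equations (\ref{Z}) and (\ref{Y}) give the corresponding conditions in thermodynamic terms.

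Homogeneity does not exclude (ii) or (iii). Take $\gamma=1$ and
\be
\label{ex}
M=\frac12\,q^{1/2}(S+q)+\alpha\,\frac{(S-q)^3}{q^{3/2}}\ ,\qquad 0<\alpha<\frac12\ ,
\ee
which is homogeneous of degree $3/2$. The mass and the temperature are positive for all $S,q>0$, and $C$ has a simple pole on $S=q$. On this line
\be
T_D=\tfrac12q^{1/2}\ ,\quad \tau=\tfrac34q^{1/2}\ ,\quad \Lambda=\tfrac32q^{3/2}\ ,\quad H=\tfrac14q^{-1/2}\ ,\quad P_S=6\alpha q^{-3/2}\ ,
\ee
so that $Z=0$ and $Y=\frac98(96\alpha-1)q$. For $\alpha\neq1/96$ the curvature diverges only like $C$. For $\alpha=1/96$ it is finite along the entire transition line.

On the other hand, a critical point of van der Waals type, where $P=P_S=0$ and $P_q\neq0$, cannot be hidden. Indeed, there ${\cal A}=P_q^2/(2H)\neq0$. By analyticity, ${\cal A}$ has only isolated zeros on a connected regular analytic curve of Davies points through the critical point. Every point of that curve is therefore a curvature singularity.

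\subsection{Phase transitions in Maxwell-dilaton gravity}

Integrating out a Maxwell field with an arbitrary coupling to the dilaton produces a potential $V=V_0(X)+q^2V_1(X)$ \cite{gm07}. The fundamental equation is then
\be
\label{md}
M=w(S)+z\,f(S)\ ,\qquad z=\tfrac12q^2\ ,
\ee
with two free functions $w$ and $f$. For the usual sign of the Maxwell term $f'<0$, that is, charge lowers the temperature at fixed entropy. With $\epsilon=2\gamma$,
\be
\label{mdv}
\Lambda=Sw'+zF\ ,\qquad F\equiv Sf'+\epsilon f\ ,\qquad P=w''+zf''\ ,\qquad H=f\ .
\ee

We begin with the family of \cite{twobh,qs09}, for which $w=AS^{b+1}/(b+1)$ and $f=BS^{c+1}/(c+1)$. A Davies point with $q\neq0$ requires $ABbc(b-c)\neq0$. With $\theta=2/(b-c)$ and $\nu=b\theta$, on the Davies curve we have
\be
S_D\propto|q|^\theta\ ,\quad T_D\propto|q|^\nu\ ,\quad P_S=-\frac{bc\,T_D}{S_D^2}\ ,\quad \chi\equiv\frac{\Lambda}{q^2H}=\gamma+\frac{c+1}{\nu}\ ,
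\ee
and hence $\Lambda Z=(\chi\nu^2-c)T_D$. Thus $Z$ vanishes exactly when $\gamma\nu^2=c-(c+1)\nu$. In that case $\tau=-c(b+c)T_D/(2b)$ and $\Lambda=c\,S_DT_D/[\nu(c+1)]$. The square bracket in (\ref{Y}) is $S_D[1-\gamma\theta+\chi\theta(1+\theta)]=S_D(b+1)(b+c)/b^2$, and so
\be
Y=-\frac{c^2(b+c)(b^2+c^2+2b)}{2b^2(c+1)}\,T_D^2\ .
\ee
This cannot vanish. If $b+c=0$, the condition $Z=0$ gives $\gamma=-1$, and if $b^2+c^2+2b=0$, it gives $\gamma\nu^2=b<0$. All these transitions are therefore curvature singularities, as stated in \cite{qs09}, but they are not all of the same strength. For $\gamma=1$ they are of type (ii) precisely on the cubic $c^3-b^2c+2bc-6b^2=0$, which contains, for instance, $(b,c)=(1/3,2/3)$.

Now let $w$ and $f$ be arbitrary, and consider a Davies point $(S_0,q_0)$ with $q_0\neq0$, $T>0$, and $f'<0$. Suppose first that $f''(S_0)=0$. Then $w''(S_0)=0$, and $P$ vanishes on the line $S=S_0$, to a constant order except at finitely many points. On this line $T_D=w'+zf'$, and
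\be
\Lambda HZ=w'\left[Sf'+f\right]+zf'\left[Sf'+(1+2\epsilon)f\right]\ .
\ee
Here $w'=T-zf'>0$, $f'\neq0$, and the two brackets differ by $2\epsilon f\neq0$. Hence $Z\not\equiv0$, and by (\ref{law}) the point is a curvature singularity.

Suppose next that $f''(S_0)\neq0$, so that $P_q\neq0$ and $P=0$ is a regular curve. If the point is hidden, ${\cal A}$ vanishes along this curve near the point, and (\ref{AB}) forces $P_S\neq0$. The curve is thus of order one, with $\sigma\neq0$ and $Z\equiv Y\equiv0$. The identities (\ref{ids}) become $f'=\dot T_D/q$ and $\sigma^2P_S=\dot T_D/q-\ddot T_D$. Regarding $f$ as a function of $q$ along the curve, we arrive at
\be
\label{ode}
\dot S_D=\sigma\ ,\quad \dot f=\frac{\sigma\dot T_D}{q}\ ,\quad \ddot T_D=-\frac{f\tau}{\Lambda}\ ,\quad
\frac{d}{dq}\left(\frac{\Lambda\sigma}{f}\right)=\gamma q\sigma-S_D+\frac{2\tau^2\sigma^2}{\Lambda W}\ ,
\ee
where
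\be
\Lambda=S_DT_D+\gamma q^2f\ ,\qquad \tau=T_D+\gamma q\dot T_D\ ,\qquad W=\frac{\dot T_D}{q}+\frac{f\tau}{\Lambda}\ ,
\ee
and $W=\sigma^2P_S\neq0$. On the domain $q\sigma f\Lambda W\neq0$, this is a closed analytic first-order system for the five quantities $(S_D,\sigma,T_D,\dot T_D,f)$, and it can be solved for their derivatives.

Conversely, any initial data in this domain with $S_D,T_D>0$ determine a unique local analytic solution. Since $\sigma\neq0$, we can express $q$ in terms of $S$. This defines $f(S)$, which satisfies $f'=\dot T_D/q$, and we define $w$ by $w'=T_D-q^2f'/2$. Differentiating the last relation along the curve gives
\be
\sigma\left(w''+\tfrac12q^2f''\right)=\dot T_D-qf'=0\ .
\ee
The curve is therefore a Davies curve of the theory $(w,f)$, with temperature $T_D$. By (\ref{ids}) we have $\sigma^2P_S=W\neq0$, and the last two equations in (\ref{ode}) state that $Z\equiv Y\equiv0$.

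We conclude that {\it in Maxwell-dilaton gravity a Davies point with $q\neq0$, $T>0$, and $f'<0$ is hidden if and only if, near that point, $(w,f)$ is generated by a solution of (\ref{ode}). Up to an additive constant in $w$, these theories form locally a five-parameter family.} The sign conditions can be met. For example, the data $S_D=\sigma=T_D=f=1$ and $\dot T_D=-1/\gamma$ at $q=1$ give $\Lambda=1+\gamma$ and $f'=W=P_S=-1/\gamma$. In this theory the temperature passes through a maximum at fixed charge, as it does for the Reissner-Nordstr\"om black hole, and $R$ is analytic there.

\subsection{Flat equilibrium spaces}

We now find all the equations (\ref{md}) for which $R$ is constant, with no assumption on the signs of $T$ and $f'$. According to (\ref{curv}), $N\equiv\Lambda PR$ is the rational function of $z$
\be
\label{N}
N=\Gamma_S+\frac12\Gamma(\zeta-p)_S-\frac Pf\left[(\ell+p)_z+2z(\ell+p)_{zz}+z(\ell+p)_z\,p_z\right]\ .
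\ee
For generic $S$ it is bounded as $z\to\infty$, because $\Lambda$ and $P$ are at most linear in $z$. In contrast, $\Lambda P$ is unbounded, since $F\equiv f''\equiv0$ would imply $f\equiv0$. A constant $R$ must therefore be zero, and it remains to solve $N\equiv0$. By analyticity, we may work on an interval of $S$ on which each function below either vanishes identically or has no zeros. There are three cases.

{\it First case: $F\neq0$ and $f''\neq0$.} We write $\Lambda=F(z-u)$ and $P=f''(z-v)$, and define
\be
u=-\frac{Sw'}{F}\ ,\quad v=-\frac{w''}{f''}\ ,\quad \kappa=(\ln|Ff|)'\ ,\quad \rho=\frac{f''}{f}\ ,\quad \mu=-\frac{\rho'}{\rho}\ .
\ee
Then $\Gamma=\kappa-u'/(z-u)$ and $(\zeta-p)_S=\mu+v'/(z-v)$, and (\ref{N}) becomes
\bea
\label{N1}
N&=&\kappa'+\frac{\mu\kappa}{2}-\frac{u''+\frac12\mu u'+\rho(v-2u)}{z-u}-\frac{u'^2-2\rho u(u-v)}{(z-u)^2}\nonumber\\
&&+\,\frac{\frac12\kappa v'+\rho v}{z-v}-\frac{u'v'}{2(z-u)(z-v)}\ .
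\eea
The part independent of $z$ vanishes if and only if
\be
\label{c1}
\kappa^2=k\rho
\ee
for some constant $k$. If $u\equiv v$, the double pole gives $u'=0$, and the simple pole then gives $\rho u=0$. Thus $w$ is constant, and (\ref{c1}) is both necessary and sufficient.

Let $u\neq v$. Then $u\neq0$, since $w'\equiv0$ would imply $u\equiv v\equiv0$. The double pole at $z=u$ and the residue at $z=v$ give
\be
\label{c2}
u'^2=2\rho u(u-v)\ ,\qquad v'\left(\kappa+\frac{u'}{u-v}\right)+2\rho v=0\ .
\ee
In addition, the definitions of $u$ and $v$ imply $f''v=(Fu/S)'$. With $D=S\,d/dS$, we introduce
\be
m=\frac{Df}{f}\ ,\qquad x=\frac{Du}{u}\ ,\qquad s^2=S^2\rho=Dm+m^2-m\ ,\qquad \xi=\frac xs\ ,
\ee
where $s$ may be imaginary. Equation (\ref{c1}) says that $S\kappa=\kappa_0s$ with a constant $\kappa_0$, possibly complex. Since $F=(m+\epsilon)f$, we have $S\kappa=2m+Dm/(m+\epsilon)$. Eliminating $Dm$ leads to
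\be
\label{eA}
s^2-\kappa_0(m+\epsilon)s+m(m+2\epsilon+1)=0\ .
\ee
The first equation in (\ref{c2}) is $v=u(1-\xi^2/2)$. The relation $f''v=(Fu/S)'$ reads $s^2v/u=Dm+(m+\epsilon)(m+x-1)$, and therefore
\be
\label{eB}
x^2+2(m+\epsilon)x+2\epsilon(m-1)=0\ .
\ee
Finally, with $Dv=u\xi\,[s(1-\xi^2/2)-D\xi]$, the second equation in (\ref{c2}) becomes
\be
\label{eC}
(\kappa_0\xi+2)\,D\xi=s\left(1-\tfrac12\xi^2\right)(\kappa_0\xi+4)\ .
\ee

These three equations force $m$ to be constant. Otherwise we could use $m$ as the independent variable, with $D=(s^2-m^2+m)\,d/dm$. By (\ref{eA}) and (\ref{eB}), $s$ and $x$ would be algebraic functions of $m$, and (\ref{eC}) would persist under analytic continuation in the complex $m$ plane. The roots of (\ref{eB}) are
\be
x=-(m+\epsilon)\pm\sqrt{m^2+\epsilon(\epsilon+2)}\ .
\ee
As $\epsilon>0$, the radicand has two simple zeros, and a loop around one of them exchanges the roots. We can therefore continue to $m\to\infty$ in such a way that $x\to-\epsilon$. On any branch of (\ref{eA}), $s/m$ tends to a root $s_\infty$ of $s_\infty^2-\kappa_0s_\infty+1=0$, which is nonzero. The Puiseux series of $\xi$ at infinity then begins with $-\epsilon/(s_\infty m)$, and so $d\xi/dm=O(m^{-2})$. The left-hand side of (\ref{eC}) is bounded, whereas the right-hand side grows as $4s_\infty m$. This is a contradiction.

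Thus $f=BS^m$ with $m\neq0,1,-\epsilon$, and $x$, $s$, $\xi$ are constant. By (\ref{eC}), either $\kappa_0\xi=-4$ or $\xi^2=2$. Since $\kappa_0\xi=2x/(m-1)$, the first alternative means $x=2-2m$. It turns (\ref{eB}) into $(m-1)(\epsilon+2)=0$, which is impossible. The second alternative means $v=0$, so that $w'$ is constant and $x=1-m$. Then $x^2=2m(m-1)$ gives $m=-1$. Conversely, for constant $w'$ and $m=-1$ we have $v=0$, $u\propto S^2$, $\rho=2/S^2$, and $\mu=-\kappa=2/S$, and all the terms of (\ref{N1}) vanish.

{\it Second case: $F\equiv0$.} Here $f=BS^{-\epsilon}$, $\rho=\epsilon(\epsilon+1)/S^2$, and $\Gamma=(\ln|Sw'f|)'$ does not depend on $z$. We obtain
\be
N=\Gamma'+\frac{\Gamma}{S}+\frac{\frac12\Gamma v'+\rho v}{z-v}\ .
\ee
The first two terms cancel if and only if $w'=AS^{a-1}$ for some real $a$. Then $S\Gamma=a-\epsilon$ and $v\propto(a-1)S^{a+\epsilon}$, and the residue equals $v\,(a^2+\epsilon^2+2\epsilon)/(2S^2)$. It vanishes if and only if $a=1$.

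{\it Third case: $f''\equiv0$.} Now $F\neq0$ and $P=w''\neq0$. We keep $u$ and $\kappa$ as in the first case, but set $\rho=w''/f$ and $\mu=-\rho'/\rho$. Then
\be
N=\kappa'+\frac{\mu\kappa}{2}-\frac{u''+\frac12\mu u'-\rho}{z-u}-\frac{u'^2-2\rho u}{(z-u)^2}\ .
\ee
Flatness requires $\kappa^2=k\rho$ and $u'^2=2\rho u$. These conditions are also sufficient, because $u'\neq0$ and the derivative of the second one cancels the simple pole.

If $f'\neq0$, then $Ff$ is a quadratic polynomial, so that $\kappa\neq0$ and $k\neq0$. Integrating $u'^2=2\kappa^2u/k$, we find $2ku=L^2$ with $L=\ln|Ff|+{\rm const}$. The two expressions $w''=-(Fu/S)'$ and $w''=f\kappa^2/k$ then give
\be
(F/S)'L^2+2(F/S)\,\kappa L+2f\kappa^2=0\ .
\ee
This is a nontrivial polynomial equation for $L$ whose coefficients are rational in $S$. It cannot hold, because the logarithm of a nonconstant polynomial is transcendental. Hence $f$ is constant, $\kappa=0$, and $u=-Sw'/(\epsilon f)$. In terms of $a=1+Sw''/w'$, the equation $u'^2=2\rho u$ becomes $a^2+2\epsilon a-2\epsilon=0$. Thus $a$ is constant, and $w$ is a power of $S$ up to an additive constant.

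This exhausts the possibilities. {\it The equilibrium space of a Maxwell-dilaton theory never has constant nonzero curvature. It is flat if and only if, up to an additive constant, the mass is one of}
\bea
M&=&AS+\frac{Bq^2}{2S}\ ,\label{f1}\\
M&=&AS+\frac{Bq^2}{2S^{2\gamma}}\ ,\label{f2}\\
M&=&AS^{a}+\frac{Bq^2}{2}\ ,\qquad a=-2\gamma\pm2\sqrt{\gamma(\gamma+1)}\ ,\label{f3}\\
M&=&\frac{q^2}{2}f(S)\ ,\qquad\quad\ \ [(Ff)']^2=kF^2ff''\ ,\label{f4}
\eea
{\it where $AB\neq0$, $k$ is a constant, and $Ff''\not\equiv0$ in the last line.} In (\ref{f3}) we have $f'=0$, and in (\ref{f4}) the temperature is $zf'$. Consequently, {\it only (\ref{f1}) and (\ref{f2}), with $A,B>0$, contain states with $T>0$ and $f'<0$.}

For $\gamma=1$, Eq.~(\ref{f2}) is the case $b=0$, $c=-3$ identified in \cite{qs09}, and Eq.~(\ref{f1}) is the member $b=0$, $c=-2$ of the same family. The class (\ref{f4}) contains solutions that are not powers. An example with $\gamma=1$ is $f=-\sqrt{S^{-4}-1}$ on $0<S<1$, for which $Ff=-2$ and $k=0$. For $q\neq0$ its temperature is positive and its heat capacity has a simple pole at $S^4=3/5$, although $R\equiv0$. Here $f'>0$, which shows that the sign condition in the preceding subsection cannot be dropped.

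Finally, we compare with the curvature of spacetime. In the coordinate $r$ defined by $dr=e^QdX$, the metric (\ref{lele}) is flat if and only if $e^Q({\cal M}+\lambda\omega)$ is an affine function of $r$. Suppose that this holds for two values of ${\cal M}$ at the same $q\neq0$. Then $e^Q$ and $e^Q\omega$ are separately affine. This means that $Q'=\alpha$ is constant and
\be
M_{SS}=-\alpha M_S\ .
\ee
None of (\ref{f1})--(\ref{f3}) satisfies this equation. For (\ref{f4}) it would require $f=f_0+f_1e^{-\alpha S}$ with $\alpha f_1\neq0$. The terms proportional to $e^{-4\alpha S}$ in the equation for $f$ would then give the polynomial identity $(1+2\epsilon-2\alpha S)^2=k(\epsilon-\alpha S)^2$, which fails at $S=\epsilon/\alpha$. Therefore, {\it in a Maxwell-dilaton theory with flat equilibrium space, for any $U$ and any $q\neq0$, the spacetime is curved for all values of the mass with at most one exception.} The flat Rindler spacetime invoked in \cite{qs09} can occur as a particular solution, but it does not describe the family of charged black holes on which $R$ vanishes.

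\section{Conclusions}
\label{sec:con}

We have studied the GTD metric (\ref{gdown}) of two-dimensional dilatonic black holes for arbitrary analytic potentials and positive weights. The amplitude of the curvature singularity at a Davies curve is fixed by the order of the curve, the transition temperature and its first two derivatives, and the values of $\Lambda$ and $M_{qq}$. The derivation uses only the fundamental equation, so that it applies in any spacetime dimension, and it extends to any number of charges. It proves the exponent found in \cite{bardeen} for all two-variable quasi-homogeneous systems of degree $0<\Delta\leq1$ with positive $M$ and $M_{qq}$. That exponent is nevertheless not universal: the homogeneous equation (\ref{ex}) gives either the exponent $1/2$ or no singularity at all.

In Maxwell-dilaton gravity with the usual sign of the coupling, the curvature detects every Davies point of nonzero charge and positive temperature, except in the five-parameter family (\ref{ode}). In the same sector, the only flat equilibrium spaces are those of (\ref{f1}) and (\ref{f2}), and the corresponding charged black holes are generically curved. A vanishing thermodynamic curvature thus does not signal a flat spacetime.

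All the results refer to the mass representation and to states with $\Lambda M_{qq}\neq0$. The family (\ref{ode}) has been constructed on intervals of the dilaton, and we have not determined how far its members extend. The classification of flat spaces relies on the quadratic dependence of the mass on the charge and does not cover nonlinear electrodynamics.

\end{document}
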